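\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\newcommand{\Irr}{{\mathrm{Irr}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}

\title[Hall subgroups, highest roots, and characters]
{Hall $\pi$-subgroups, highest roots, and characters of $\pi'$-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

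\begin{abstract}
We give a short proof of a theorem of Giannelli and Hung on Hall
$\pi$-subgroups and characters of $\pi'$-degree with cyclotomic
values. For groups of Lie type, the use of Lusztig series is replaced
by one application of Mackey's formula to a linear character attached
to the highest root.
\end{abstract}

\maketitle

\section{Introduction}

G.~Navarro and P.~H.~Tiep showed that irreducible characters of degree
prime to $p$ can always be found over a very small field. For $p=2$,
their result confirms a conjecture of R.~Gow. Throughout, we put
$\zeta_k:=e^{2\pi i/k}$.

\begin{theorem}[\cite{NT06}, Theorem~A; \cite{NT08}, Theorem~B]
\label{thm:NT}
If a prime $p$ divides the order of a finite group $G$, then some
nontrivial irreducible character of $G$ has degree prime to $p$ and
takes its values in $\QQ(\zeta_p)$.
\end{theorem}

One may ask for a character of \emph{$\pi'$-degree}, that is, of degree
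prime to every member of a set of primes $\pi$. The case $\pi=\{2,p\}$
was settled by E.~Giannelli, N.~N.~Hung, A.~A.~Schaeffer Fry and
C.~Vallejo~\cite{GHSV21}, and refined to principal blocks
in~\cite{GMV26}. For two odd primes, the Tits group and $J_4$ show that
a further hypothesis is needed. Giannelli and Hung proved that it is
enough for $G$ to have a Hall $\pi$-subgroup, that is, a
$\pi$-subgroup whose index is a $\pi'$-number.

\begin{theorema}[\cite{GH26}]\label{thm:main}
Suppose that $\pi$ consists of odd primes and that the finite group $G$
has a Hall $\pi$-subgroup $H\neq 1$. Then there are a prime $p\in\pi$
and an irreducible character $\chi\neq 1_G$ of $\pi'$-degree whose
values lie in $\QQ(\zeta_p)$.
\end{theorema}

The bulk of the proof in \cite{GH26} concerns simple groups of Lie type
whose characteristic belongs to $\pi$. It passes to the dual group and
selects a semisimple character in a Lusztig series. One must then
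control the connectedness of a centralizer, the kernel of the
character and its field of values. This leads to separate arguments for
the linear groups, the unitary groups, the groups of type $E_6$, and
the remaining types.

In this note we write the character down directly. The normalizer $Q$
of the highest root subgroup acts on that subgroup by scalars from
$\FF_q^\times$. Composing with a character of $\FF_q^\times$ of order
$p$ gives a linear character $\lambda$ of $Q$, and we take
$\chi=\lambda^G$. The degree, the field of values and the triviality on
the center are then evident. Irreducibility is checked on a single
element of the torus, and comes down to the fact that Cartan integers
are small. The Ree groups require a variant that is shorter still.
Mackey's criterion is of course classical, and for the linear groups we
recover the characters used in \cite{GH26}. The new point is that the
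Hall hypothesis makes this one construction work uniformly.

As in \cite{GH26}, we reduce to simple groups and appeal to their
classification, to Theorem~\ref{thm:NT}, and to published information
on the sporadic groups. We do not reprove Theorem~\ref{thm:NT}, which
itself depends on the character theory of reductive groups. Apart from
these inputs we need only textbook material. In particular, we include
short proofs of the results of P.~Hall and F.~Gross on alternating
groups and groups of Lie type that are quoted in \cite{GH26}.

\section{Non-Abelian Simple Groups}

We write $\pi(G)$ for the set of primes dividing $|G|$,
$\Irr_{\pi'}(G)$ for the set of irreducible characters of $G$ of
$\pi'$-degree, and $\QQ(\chi)$ for the field generated by the values of
$\chi$. Our goal in this section is the following statement, in which
the Hall subgroup is allowed to be trivial.

\begin{theorem}\label{thm:simple}
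Let $\pi$ be a nonempty set of odd primes. If a non-abelian simple
group $S$ has a Hall $\pi$-subgroup, then
$\QQ(\chi)\subseteq\QQ(\zeta_p)$ for some $p\in\pi$ and some nontrivial
$\chi\in\Irr_{\pi'}(S)$.
\end{theorem}

Character degrees divide $|S|$, so primes outside $\pi(S)$ impose no
condition on them. If $\pi\cap\pi(S)=\{p\}$, we apply
Theorem~\ref{thm:NT} to $p$. If $\pi\cap\pi(S)$ is empty, we apply it
to the prime $2$, which divides $|S|$, and obtain a rational character.
Hence we may assume that
\begin{equation}\label{eq:two}
\pi\subseteq\pi(S)\quad\text{and}\quad|\pi|\geq 2.
\end{equation}

The alternating groups are now excluded by a result of
Hall~\cite[Theorem~A4]{Hall56}. We deduce the case we need from
Jordan's theorem~\cite[Theorem~13.1]{Wielandt}, which implies that a
primitive permutation group containing a nontrivial cycle with a fixed
point is doubly transitive.

\begin{lemma}\label{lem:alt}
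The order of an odd-order Hall subgroup $H$ of $\Al_n$ has at most one
prime divisor.
\end{lemma}

\begin{proof}
Suppose that primes $p<r$ divide $|H|$. Then $H$ contains a Sylow
$p$-subgroup and a Sylow $r$-subgroup of $\Sy_n$. So it contains an
$r$-cycle $b$ and $\lfloor n/p\rfloor$ disjoint $p$-cycles. These
$p$-cycles miss fewer than $p$ points, so one of them, say $a$,
overlaps $b$. The group $K:=\langle a,b\rangle$ is transitive on the
union $\Omega$ of the two supports, and $p<|\Omega|<2r$. In a
nontrivial block system, both the size and the number of the blocks
would be less than $r$, which is impossible as $r$ divides $|K|$. Thus
$K$ is primitive, and so doubly transitive by Jordan's theorem. Hence
$|K|$ is even, a contradiction.
\end{proof}

For the sporadic groups we proceed as in \cite{GH26}.

\begin{proposition}\label{prop:sporadic}
Theorem~\ref{thm:simple} is true for the alternating groups, the
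sporadic groups and ${}^2F_4(2)'$.
\end{proposition}

\begin{proof}
Assume \eqref{eq:two}. By Lemma~\ref{lem:alt}, $S$ is not alternating.
If $S$ is sporadic, then $|\pi|=2$ by Gross's list of the odd-order
Hall subgroups of these groups~\cite[Theorem~6.14]{Gross86}. The Tits
group has order $2^{11}\cdot3^3\cdot5^2\cdot13$, and none of its
maximal subgroups has order divisible by $3^3\cdot5^2$ \cite{Atlas}. So
in that case $\pi$ is $\{3,13\}$ or $\{5,13\}$.

For these $27$ groups and any two prime divisors of the order, the
required character exists by the inspection of character tables
recorded in \cite[Theorem~2.1]{GHSV21}, except for
$({}^2F_4(2)',\{3,5\})$, $(J_4,\{23,43\})$ and $(J_4,\{29,43\})$. The
first pair has just been ruled out. For the other two, a Hall subgroup
would have order $23\cdot43$ or $29\cdot43$, and so would be cyclic.
But $J_4$ has no elements of these orders~\cite{Atlas}.
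\end{proof}

Every remaining simple group has the form $S=G/\bZ(G)$ with $G=\bG^F$,
where $\bG$ is a simple, simply connected algebraic group over
$k:=\overline{\FF}_\ell$ and $F$ is a Steinberg endomorphism. We recall
some standard facts; see \cite[Chapters~1 and~2]{Carter} or
\cite[Chapters~22--24]{MT}. Fix an $F$-stable maximal torus $\bT$ in an
$F$-stable Borel subgroup $\bB$, and put
\[
B:=\bB^F,\qquad T:=\bT^F,\qquad N:=\bN_{\bG}(\bT)^F,\qquad W:=N/T.
\]
Then $W$ is the group of $F$-fixed points in the Weyl group of $\bG$,
and $\bZ(G)=\bZ(\bG)^F\leq T$. We have $B=U\rtimes T$ with $U$ a Sylow
$\ell$-subgroup of $G$, and $(B,N)$ is a $BN$-pair. In particular
$G=BNB=UNU$, and every subgroup containing $B$ equals $BW_JB$, where
$W_J\leq W$ is generated by a set $J$ of simple reflections.

The next lemma is due to Gross~\cite[Theorem~3.2]{Gross86} in the case
of Hall subgroups. The argument is in the spirit of Tits' lemma on
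overgroups of $U$; compare \cite{Seitz73}.

\begin{lemma}\label{lem:borel}
If $U\bZ(G)\leq H\leq G$ and $|H:\bZ(G)|$ is odd, then $H\leq B$.
\end{lemma}

\begin{proof}
From $G=UNU$ and $U\leq H$ we get $H=U(H\cap N)U$. Since $T$ normalizes
$U$ and is normal in $N$, it follows that $HT=TH$. Thus $HT$ is a
subgroup containing $B$, say $HT=BW_JB$. Now
\[
W_J=(HT\cap N)/T\cong(H\cap N)/(H\cap T)
\]
has odd order and is generated by involutions. So $W_J=1$ and $HT=B$.
\end{proof}

From now on let $\ell$ be odd. Unless $G$ is a Ree group of type
${}^2G_2$, the map $F$ acts on the character group of $\bT$ as $q\tau$,
where $q$ is a power of $\ell$ and $\tau$ is a symmetry of the Dynkin
diagram of order $d\leq3$. Moreover,
$|T|=\prod_{\mathfrak o}(q^{|\mathfrak o|}-1)$, where $\mathfrak o$
runs over the $\tau$-orbits of simple roots.

\begin{lemma}\label{lem:prime}
Let $p\neq\ell$ be a prime dividing $|G|$ but not $|G:B|$. Then $p$
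divides $|T|$ but not $|W|$. If $G$ is not a Ree group, then $p$
divides $q-1$.
\end{lemma}

\begin{proof}
The first assertion holds because $|G:T|=|G:B|\,|U|$ is prime to $p$.
For the second, $p$ divides $q^d-1$ by the formula for $|T|$, so it
suffices to see that $(q^d-1)/(q-1)$ divides $|G:B|$. This is trivial
for $d=1$. If $d=2$, then $B$ has index $q+1$ in the parabolic subgroup
given by a $\tau$-fixed node or, in type ${}^2A_{2m}$, index $q^3+1$ in
the one given by the two middle nodes. If $d=3$, then $G={}^3D_4(q)$
and $|G:B|=(q+1)(q^3+1)(q^8+q^4+1)$, whose last factor is a multiple of
$q^2+q+1$.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:induced}
Let $p\neq\ell$ be an odd prime dividing $|G|$ but not $|G:B|$. Then
some subgroup $Q\geq B$ has a linear character $\lambda$ of order $p$,
trivial on $\bZ(G)$, such that $\lambda^G$ is irreducible.
\end{proposition}

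\begin{proof}
For any $Q\geq B$, every $(Q,Q)$-double coset has a representative
$n\in N$, and $T\leq Q\cap n^{-1}Qn$. By Mackey's formula, $\lambda^G$
is therefore irreducible provided that
\begin{equation}\label{eq:mackey}
\text{for each $n\in N\setminus Q$ there is $h\in T$ with }
\lambda(nhn^{-1})\neq\lambda(h).
\end{equation}

If $G$ is a Ree group, then $\bZ(G)=1$ and $W=\{1,w_0\}$, where the
longest element $w_0$ inverts $T$. Take $Q=B$ and let $\lambda$ be a
character of order $p$ of $B/U\cong T$, which exists by
Lemma~\ref{lem:prime}. As $p$ is odd, \eqref{eq:mackey} holds.

In all other cases, let $\alpha$ be the highest root and
$\bU_\alpha=\{x(c)\mid c\in k\}$ its root subgroup. This subgroup is
normal in $\bB$, so $Q:=\bN_G(\bU_\alpha)$ contains $B$. The algebraic
automorphisms of the additive group of $k$ are the scalar maps. Hence
\[
g\,x(c)\,g^{-1}=x(\delta(g)c)\qquad(g\in Q,\ c\in k)
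\]
for a homomorphism $\delta\colon Q\to k^\times$, which agrees with
$\alpha$ on $T$ and is trivial on $\bZ(G)$. Since $\tau$ fixes
$\alpha$, we have $F(x(c))=x(ac^q)$ for some $a\in k^\times$. Applying
$F$ to the displayed equation gives $\delta(g)^q=\delta(g)$, so
$\delta(Q)\leq\FF_q^\times$. Let $\gamma$ generate $\FF_q^\times$. By
Lemma~\ref{lem:prime}, this group has a character $\mu$ with
$\mu(\gamma)=\zeta_p$. We set
\[
\lambda:=\mu\circ\delta\qquad\text{and}\qquad h:=\alpha^\vee(\gamma).
\]
Again because $\tau$ fixes $\alpha$, the element $h$ lies in $T$ and
the reflection $s_\alpha$ lies in $W$. We have $\lambda(h)=\zeta_p^2$,
so $\lambda$ has order $p$.

Let $n\in N\setminus Q$. Then $n^{-1}\bU_\alpha n=\bU_\beta$ for a root
$\beta\neq\alpha$ in the $W$-orbit of $\alpha$. As the two roots have
the same length, $m:=\langle\beta,\alpha^\vee\rangle$ belongs to
$\{1,0,-1,-2\}$, and
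\[
\lambda(nhn^{-1})=\mu(\beta(h))=\zeta_p^{\,m}.
\]
If this equals $\lambda(h)$, then the odd prime $p$ divides
$2-m\in\{1,2,3,4\}$, which forces $p=3$ and $m=-1$. But then $s_\alpha$
and its $W$-conjugate $s_\beta$ have product of order $3$, whereas $p$
does not divide $|W|$ by Lemma~\ref{lem:prime}. This proves
\eqref{eq:mackey}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Assume \eqref{eq:two}. By the classification and
Proposition~\ref{prop:sporadic}, we may take $S=G/\bZ(G)$ of Lie type
in some characteristic $\ell$. If $\ell\notin\pi$, we use the Steinberg
character, which is rational, has degree $|U|$, and is trivial on
$\bZ(G)$ \cite[Chapter~6]{Carter}.

Let $\ell\in\pi$, so that $\ell$ is odd. By Sylow's theorem, $S$ has a
Hall $\pi$-subgroup $H/\bZ(G)$ with $U\leq H$. Lemma~\ref{lem:borel}
gives $H\leq B$, so $|G:B|$ is a $\pi'$-number. Choose
$p\in\pi\setminus\{\ell\}$, take $Q$ and $\lambda$ from
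Proposition~\ref{prop:induced}, and put $\chi:=\lambda^G\in\Irr(G)$.
Then $\chi\neq1_G$ since $\lambda\neq1_Q$, and $\chi$ is a character of
$S$ since $\lambda$ is trivial on $\bZ(G)$. Its degree $|G:Q|$ divides
$|G:B|$, and its values are sums of $p$th roots of unity.
\end{proof}

\section{A Proof of Theorem~\ref{thm:main}}

It remains to pass from simple groups to arbitrary finite groups. We
follow the induction in \cite{GH26}, and include the short Galois
argument for which that paper refers to \cite[Lemma~2.2]{GHSV21}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $|G|$. Let $M$ be a maximal normal subgroup of $G$.
Then $HM/M$ is a Hall $\pi$-subgroup of $G/M$, so we are done by
Theorem~\ref{thm:simple} if $G/M$ is non-abelian. Otherwise $r:=|G:M|$
is a prime. If $r\in\pi\cup\{2\}$, any nontrivial linear character of
$G/M$ will do.

Suppose then that $r$ is odd and $r\notin\pi$. Now $H\leq M$, and
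induction provides $p\in\pi$ and a nontrivial $\psi\in\Irr_{\pi'}(M)$
with values in $\QQ(\zeta_p)$. If $\psi^G$ is irreducible, it has all
the required properties. If not, then $\psi$ extends to some
$\chi\in\Irr(G)$, and its extensions are the $r$ distinct characters
$\chi\nu$ with $\nu\in\Irr(G/M)$ \cite[Chapter~6]{Isaacs}. They are
nontrivial, have $\pi'$-degree, and are permuted by the abelian group
\[
\Gamma:=\Gal\bigl(\QQ(\zeta_{p|G|})/\QQ(\zeta_p)\bigr).
\]
As $r\neq p$, some $\sigma\in\Gamma$ inverts $\zeta_r$. Write
$\chi^\sigma=\chi\nu_0$ with $\nu_0\in\Irr(G/M)$. Then
$(\chi\nu)^\sigma=\chi\nu_0\nu^{-1}$, so $\sigma$ fixes $\chi\nu$ if
and only if $\nu^2=\nu_0$. Since $r$ is odd, $\sigma$ fixes exactly one
extension of $\psi$. Every element of $\Gamma$ commutes with $\sigma$
and so also fixes this extension. Its values therefore lie in
$\QQ(\zeta_p)$.
\end{proof}

We close with a by-product. It is asked in \cite{GMV26} whether the
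character in Theorem~\ref{thm:main} can be chosen in the principal
$p$-block. The characters of Proposition~\ref{prop:induced} do lie in
that block: $\lambda^G$ agrees with $(1_Q)^G$ on $p$-regular elements,
and so has the trivial Brauer character as a constituent. We make no
claim about this question for general groups.

\end{document}
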